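# A short proof of the Nucinkis–Petrosyan theorem on classifying spaces for mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nucinkis and Petrosyan proved that a mapping class group has a hierarchically cocompact classifying space for its virtually cyclic subgroups of dimension vcd + 1, and that this dimension is optimal for closed surfaces. We give a short proof of the full theorem. It includes a short proof of the main input to their argument, the existence of a cocompact classifying space for proper actions of dimension vcd.

## 1. Introduction

A *family* $\mathcal F$ of subgroups of $G$ is closed under conjugation and passage to subgroups. A *model for $E_{\mathcal F}G$* is a $G$-CW complex $X$ such that $X^H$ is contractible for $H\in\mathcal F$ and empty otherwise. We write $\underline EG$ and $\underline{\underline E}G$ for the families of finite and of virtually cyclic subgroups. The same underlining applies to the least dimension $\mathrm{gd}$ of a model and to the Bredon cohomological dimension $\mathrm{cd}\le\mathrm{gd}$.

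Mapping classes preserve orientation, fix the boundary pointwise and may permute punctures. We write $S_{g,n}$ for the surface of genus $g$ with $n$ punctures and no boundary, and $\mathrm{Mod}_{g,n}$ for its mapping class group.

**Main Theorem** (Nucinkis–Petrosyan [NP]). *Let $S$ be a compact connected orientable surface with finitely many punctures and boundary components. Put $G=\mathrm{Mod}(S)$ and $d=\operatorname{vcd}G$.*

*(a) If $\chi(S)<0$, there is a hierarchically cocompact model $X$ for $\underline{\underline E}G$ of dimension $d+1$. More precisely, $X$ is an increasing union of cocompact $G$-subcomplexes $X_i$, where $X_i$ is a model for $E_{\mathcal F_i}G$ and $\bigcup\mathcal F_i$ is the family of virtually cyclic subgroups.*

*(b) If $S=S_{g,0}$ with $g\ge1$, then $\underline{\underline{\mathrm{gd}}}\,G=\underline{\underline{\mathrm{cd}}}\,G=d+1$.*

### Previous work

Finite-dimensional models were found by Degrijse–Petrosyan [DP] and by Juan-Pineda–Trujillo-Negrete [JT]. The only proof of the Main Theorem that I know is that of [NP]. The extension to virtually abelian subgroups in [JLS] follows the same strategy and takes [NP] as its base case. That proof has two substantial parts.

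The first is an analysis of commensurators of cyclic subgroups, building on [JT]. One passes to a congruence subgroup to identify each commensurator with a normaliser. One then computes this normaliser and its Weyl group, separately for pseudo-Anosov classes, multitwists, other reducible classes, and two kinds of classes on surfaces with boundary.

The second is the following input.

**Theorem A.** *If $2g-2+n>0$, there is a cocompact model for $\underline E\,\mathrm{Mod}_{g,n}$ of dimension $\operatorname{vcd}\mathrm{Mod}_{g,n}$.*

This is due to Harer [Ha] for $n=1$ and to Aramayona–Martínez-Pérez [AM] for $n=0$. Colin, Jiménez Rolland, León Álvarez and Sánchez Saldaña [CJLS] observed that these papers do not cover the case $n\ge2$, which [NP] needs, and treated that case. The method of [AM] and [CJLS] is to estimate lengths of subgroup chains in finite subgroups. In genus 0, 1 and 2, the argument of [CJLS] goes through classifications of finite group actions and tables of cases.

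### What is new

The statements are known. The contribution is a simpler proof of both parts.

1. **One argument handles every commensurator (§3).** The commensurator of $\langle f\rangle$ acts on a minimal model for the subsurface on which $f$ is trivial. We replace each point of that model by a Euclidean space, or by that space modulo the direction of $f$. This needs no congruence subgroups, no comparison with normalisers, no Weyl groups and no case distinctions.
2. **Theorem A needs no classification of finite group actions (§5).** We use chains of point stabilisers in Teichmüller space instead of chains of arbitrary subgroups. Along such a chain the vcd of the normaliser drops at every step, by Riemann–Hurwitz.

In addition, the lower bound becomes a cardinality count that also covers the torus (§4). As in [NP], we use canonical reduction systems and the constructions of Lück–Weiermann [LW]. The coefficient module and the two curves in the lower bound also come from [NP]. None of the results on mapping class groups in [NP], [JT], [JLS], [AM] or [CJLS] is assumed.

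## 2. Standard facts

**(F1) Harer's theorem** [Ha, Theorem 4.1]. Mapping class groups are virtual duality groups. For $2g-2+n>0$, Harer's formula can be written

$$\operatorname{vcd}\mathrm{Mod}_{g,n}=(3g-3+n)+e(g,n),\qquad e(g,n)=\begin{cases}0&g\le1,\\ g-2&g\ge2,\ n=0,\\ g-1&g\ge2,\ n>0.\end{cases}$$

An extension of duality groups is a duality group, and the dimensions add [BE, Theorem 3.5].

**(F2) Compact supports** [Br, VIII.7]. Let a virtually torsion-free group $N$ act properly and cocompactly on a contractible complex $Z$. Then $\operatorname{Hom}_N(C_*Z,\mathbb ZN)$ computes $H_c^*(Z)$, and $\operatorname{vcd}N=\max\{k:H^k_c(Z)\neq0\}$.

**(F3) Transitivity** [LW, Proposition 5.1 and its proof]. Let $\mathcal F\subseteq\mathcal G$ be families of subgroups of $N$, and let $B$ be a cocompact model for $E_{\mathcal G}N$. Suppose that each cell stabiliser $P$ has a cocompact model $E_P$ for $E_{\mathcal F\cap P}P$ of dimension at most $k$. Then there is a cocompact model for $E_{\mathcal F}N$ of dimension at most $\dim B+k$.

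Indeed, $B\times E_{\mathcal F}N$ is a model for $E_{\mathcal F}N$, built from one piece $N\times_P(D^j\times E_{\mathcal F}N)$ for each orbit of $j$-cells of $B$. Going up the skeleta, replace the last factor by the $P$-homotopy equivalent complex $E_P$.

**(F4) Cutting** [FM, §§3.6, 4.4]. Let $\chi(S)<0$ and let $\sigma$ be a possibly empty multicurve. Regard $S_\sigma=S\smallsetminus(\sigma\cup\partial S)$ as a union of punctured surfaces. The kernel of the natural map $\rho:\operatorname{Stab}(\sigma)\to\mathrm{Mod}(S_\sigma)$ is free abelian on the Dehn twists about the components of $\sigma\cup\partial S$. The pure mapping class group of each component of $S_\sigma$ is generated by Dehn twists.

**(F5) Nielsen–Thurston theory** [BLM], [FM, Chapter 13]. Each $f\in\mathrm{Mod}(S)$ has a canonical reduction system $\sigma=\sigma(f)$, a possibly empty multicurve. It satisfies $\sigma(hf^ph^{-1})=h\sigma(f)$ for all $h$ and all $p\ne0$. Some positive power of $\rho(f)$ preserves each component of $S_\sigma$ and is trivial or pseudo-Anosov on it.

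The nonzero powers of a pseudo-Anosov class $\phi$ share a unique axis in Teichmüller space [Be]. The commensurator of $\langle\phi\rangle$ therefore acts properly on this line, and so contains $\langle\phi\rangle$ with finite index.

## 3. Commensurators

In §§3–4 we use Theorem A, which is proved independently in §5.

Let $\chi(S)<0$ and let $f\in G$ have infinite order. The commensurator of $\langle f\rangle$ is

$$N=\{h\in G: hf^ph^{-1}=f^q\text{ for some }p,q\ne0\}.$$

Let $\mathcal F[f]$ consist of the finite subgroups of $N$ and the subgroups commensurable with $\langle f\rangle$. The latter automatically lie in $N$.

**Proposition B.** *There are cocompact models $Z$ for $\underline EN$ and $Y$ for $E_{\mathcal F[f]}N$ with $\dim Z\le\operatorname{vcd}N$ and $\dim Y\le\operatorname{vcd}N-1$.*

*Proof.* Put $\sigma=\sigma(f)$. Replacing $f$ by a power changes neither $N$ nor $\mathcal F[f]$. So we may assume that $\rho(f)$ fixes all components and punctures of $S_\sigma$, is trivial on the components $R_1,\dots,R_a$, and is a pseudo-Anosov class $\phi_j$ on each remaining component $U_j$. Either list may be empty. By (F5), $N$ preserves $\sigma$ and $R=\bigsqcup R_i$. Restriction gives a homomorphism

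$$\pi:N\to\mathrm{Mod}(R).$$

*The image of $\pi$ has finite index.* The class $f$ fixes every curve in $R$, so the twists about these curves lie in $N$. Their images generate the product of the pure mapping class groups of the $R_i$.

*The kernel of $\pi$ is virtually abelian.* The group $A=\rho^{-1}\big(\prod_j\langle\phi_j\rangle\big)$ is generated by the twists about $\sigma\cup\partial S$ and one lift of each $\phi_j$ supported in $U_j$. These generators have disjoint supports, so $A$ is finitely generated abelian, say of rank $r$. It contains $f$, so it lies in $N$, and hence in $\ker\pi$. An element of $\ker\pi$ that preserves every $U_j$ commensurates every $\langle\phi_j\rangle$. By (F5), $A$ therefore has finite index in $\ker\pi$.

Choose a torsion-free subgroup of finite index in $N$ whose image under $\pi$ is torsion-free. Applying (F1) to it gives

$$\operatorname{vcd}N=r+m,\qquad\text{where } m=\sum_i\operatorname{vcd}\mathrm{Mod}(R_i).\tag{1}$$

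*The base.* Let $B_i$ be the model for $\underline E\,\mathrm{Mod}(R_i)$ from Theorem A. Take it simplicial, and use the same model for homeomorphic components. The group $\mathrm{Mod}(R)$ is a product of wreath products, and it acts properly and cocompactly on $B=\prod B_i$, which we subdivide barycentrically. The fixed set of a finite subgroup $F$ is a product with one factor for each $F$-orbit of components. That factor is the fixed set in $B_i$ of the stabiliser of $R_i$ in $F$. Hence $B^F$ is contractible.

Thus $N$ acts through $\pi$ on $B$, making it a cocompact $m$-dimensional model for the family $\{H\le N:\pi(H)\text{ is finite}\}$. This family contains $\mathcal F[f]$.

*The fibres.* A cell stabiliser $P\le N$ contains $A$ with finite index. Like every virtually $\mathbb Z^r$ group, $P$ acts on $\mathbb R^r$ with finite kernel and crystallographic image. So $\mathbb R^r$ is a cocompact model for $\underline EP$.

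Some power of $f$ acts as translation by a vector $u\neq0$. Since $P$ commensurates $\langle f\rangle$, its linear parts preserve $\mathbb Ru$. Hence $P$ acts on $\mathbb R^r/\mathbb Ru\cong\mathbb R^{r-1}$. Because $u$ lies in the translation lattice, this action has crystallographic image and kernel commensurable with $\langle f\rangle$. A subgroup of $P$ therefore has a fixed point exactly when it belongs to $\mathcal F[f]$, and its fixed set is then an affine subspace. So $\mathbb R^{r-1}$ is a cocompact model for $E_{\mathcal F[f]\cap P}P$.

Apply (F3) to $B$, first with the fibres $\mathbb R^r$ and then with the fibres $\mathbb R^{r-1}$. This gives $Z$ and $Y$, of dimensions at most $m+r$ and $m+r-1$. Now use (1). ∎

## 4. Proof of the Main Theorem

### Part (a)

There is a cocompact model $X_0$ for $\underline EG$ of dimension at most $d$. If $\partial S=\emptyset$, this is Theorem A. Otherwise it is the complex $Z$ of Proposition B for a boundary twist, which is central.

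We now glue as in [LW, Theorem 2.3]. Choose a finite or infinite list $f_1,f_2,\dots$ of elements of infinite order such that each infinite cyclic subgroup is commensurable with a conjugate of exactly one $\langle f_i\rangle$. Let $N_i,Z_i,Y_i$ be given by Proposition B. The universal property of classifying spaces gives cellular $N_i$-maps $X_0\leftarrow Z_i\to Y_i$. Form $X_i$ from $X_{i-1}\sqcup(G\times_{N_i}Y_i)$ by attaching the cylinder $(G\times_{N_i}Z_i)\times[0,1]$ along these maps. Each $X_i$ is cocompact. It has dimension at most $d+1$, since $\operatorname{vcd}N_j\le d$ for all $j$.

Consider the fixed set in $X_i$ of a subgroup $H\le G$.

- Suppose $H$ is finite. For each coset $hN_j$, the sets $(hZ_j)^H$ and $(hY_j)^H$ are both contractible or both empty. So $X_i^H$ deformation retracts to the contractible set $X_0^H$.
- Suppose $H$ is infinite. It can fix points only in the copies $hY_j$. The set $(hY_j)^H$ is contractible if $H$ is commensurable with $h\langle f_j\rangle h^{-1}$, and empty otherwise. The first case occurs for at most one pair $(j,hN_j)$.

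So $X_i$ is a model for the family $\mathcal F_i$ of subgroups that are finite or commensurable with a conjugate of some $\langle f_j\rangle$, $j\le i$. The same argument shows that $X=\bigcup X_i$ is a model for $\underline{\underline E}G$. If $\dim X<d+1$, attach a $(d+1)$-disc by one point to each vertex of $X_0$, equivariantly, to make the dimension exactly $d+1$. ∎

### Part (b)

Since $\mathrm{Mod}_{1,0}\cong\mathrm{Mod}_{1,1}\cong\mathrm{SL}_2(\mathbb Z)$, part (a) applies to $G$ for every $g\ge1$. It remains to show that $\underline{\underline{\mathrm{cd}}}\,G\ge d+1$.

For a $G$-CW complex $W$, let $\mathcal H^*(W)$ be the cohomology of $\operatorname{Hom}_G(C_*W,\mathbb ZG)$. This is Bredon cohomology with coefficients $G/H\mapsto(\mathbb ZG)^H$, so it suffices to show that $\mathcal H^{d+1}(X)\ne0$. Since $\dim Y_i<d$, the Mayer–Vietoris sequence gives an exact sequence

$$\mathcal H^d(X_0)\longrightarrow\prod_i\mathcal H^d(G\times_{N_i}Z_i)\longrightarrow\mathcal H^{d+1}(X).$$

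The left-hand group is countable, because $X_0$ is cocompact. The $i$-th factor of the product has $H^d_c(Z_i)$ as a direct summand, because $\mathbb ZN_i$ is a summand of the $N_i$-module $\mathbb ZG$. By (F2), this factor is nonzero if $\operatorname{vcd}N_i=d$. If that happens for infinitely many $i$, the product is uncountable and we are done.

For $g=1$ we have $d=1$, and every $N_i$ is infinite, so it has vcd 1. There are infinitely many indices $i$. Indeed, the eigenvalue field of a hyperbolic matrix is unchanged by conjugation and nonzero powers, and every real quadratic field occurs, by Pell's equation.

For $g\ge2$, let $\beta$ bound a one-holed torus and let $\alpha$ be a nonseparating curve in that torus. For $f=T_\alpha T_\beta^k$ with $k\ge1$, we have $\sigma=\{\alpha,\beta\}$, $r=2$ and $R=S_{0,3}\sqcup S_{g-1,1}$. By (1),

$$\operatorname{vcd}N=2+0+(4g-7)=4g-5=d.$$

Suppose $h(T_\alpha T_\beta^k)^ph^{-1}=(T_\alpha T_\beta^l)^q$ with $p,q\ne0$. Then $h$ preserves $\{\alpha,\beta\}$, and it fixes both curves because only $\beta$ separates. Hence $(p,kp)=(q,lq)$, so $k=l$. Different values of $k$ thus give different indices $i$. ∎

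## 5. Proof of Theorem A

Let $G=\mathrm{Mod}_{g,n}$ and $d=\operatorname{vcd}G$, and let $\mathcal T$ be the Teichmüller space of $S=S_{g,n}$. We use two facts from Teichmüller theory and one general dimension criterion.

**(F6)** [JW, Theorem 1.3 and Proposition 2.3]. The space $\mathcal T$ is a model for $\underline EG$. For small $\varepsilon$, its $\varepsilon$-thick part $E\subseteq\mathcal T$ is a cocompact model.

**(F7)** [MH]; see also [Ma, Proposition 2.3]. Realise a finite subgroup $F\le G$ by conformal automorphisms. Suppose that $S/F$ has genus $g_F$, and that it has $n_F$ punctures and branch points in total. Then $\mathcal T^F$ is a connected closed complex submanifold of dimension $3g_F-3+n_F$, and $N_G(F)/F$ embeds with finite index in $\mathrm{Mod}_{g_F,n_F}$.

**(F8)** Let $E$ be a cocompact model for proper actions of any group $G$, and put $E^{>F}=\{x\in E:G_x\supsetneq F\}$. Then

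$$\underline{\mathrm{cd}}\,G=\max\{k: H^k_c(E^F,E^{>F})\ne0\text{ for some finite }F\le G\}$$

by [DM, Theorem 2.4 and its corollary]; see also [PP, Corollary 2.7]. Moreover, $G$ has a cocompact model for $\underline EG$ of dimension at most $\max\{3,\underline{\mathrm{cd}}\,G\}$. This is a consequence of [Lü, Theorem 13.19], recalled in [AM, §3].

For finite $F\le G$, put $v(F)=\operatorname{vcd}N_G(F)\le d$. By (F1) and (F7),

$$v(F)=\dim_{\mathbb C}\mathcal T^F+e(g_F,n_F).$$

**Lemma C.** *If $F\subsetneq K$ are stabilisers of points of $\mathcal T$, then $v(K)<v(F)$.*

*Proof.* A point with stabiliser $F$ lies in $\mathcal T^F$ but not in $\mathcal T^K$. Since $\mathcal T^F$ is connected, $\dim\mathcal T^K<\dim\mathcal T^F$. It remains to see that $e(g_K,n_K)\le e(g_F,n_F)$. This is clear if $g_K\le1$. If $g_K\ge2$, apply Riemann–Hurwitz to the branched cover $S/F\to S/K$, which has degree at least 2. It gives $g_F>g_K$, so

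$$e(g_K,n_K)\le g_K-1\le g_F-2\le e(g_F,n_F).\qquad∎$$

### The case $d\ge3$

Let $E_F=E^F\smallsetminus E^{>F}$ be the set of points of the thick part with stabiliser exactly $F$. Then $H_c^*(E_F)=H^*_c(E^F,E^{>F})$. By (F8), it suffices to prove that

$$H^k_c(E_F)=0\quad\text{for all }k>v(F).$$

The orders of finite subgroups are bounded, by cocompactness, and we use downward induction on $|F|$. We may assume that $E_F\ne\emptyset$.

Filter $E^{>F}$ by the closed subsets on which $|G_x|\ge j$. Points near $x$ have stabiliser contained in $G_x$. So each successive difference in this finite filtration is a topological disjoint union of nonempty sets $E_K$ with $K\supsetneq F$. By induction and Lemma C, these have $H^k_c=0$ for $k\ge v(F)$. The long exact sequences of the filtration give $H^k_c(E^{>F})=0$ for $k\ge v(F)$.

The group $N_G(F)$ acts properly on the contractible complex $E^F$. The action is cocompact, because $(G/K)^F$ has finitely many $N_G(F)$-orbits when $K$ is finite. By (F2), $H^k_c(E^F)=0$ for $k>v(F)$. The exact sequence

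$$H^{k-1}_c(E^{>F})\to H^k_c(E_F)\to H^k_c(E^F)$$

completes the induction.

### The case $d\le2$

If $d=0$, then $G$ is finite and a point is a model. If $d=1$, then $G$ is finitely generated and virtually free, so it acts properly and cocompactly on a tree.

If $d=2$, then $(g,n)$ is $(0,5)$ or $(1,2)$. By (F7), the quotient of $\mathrm{Mod}_{1,2}$ by its central hyperelliptic involution has finite index in $\mathrm{Mod}_{0,5}$. So it suffices to treat $G=\mathrm{Mod}_{0,5}$. We run the Andreotti–Frankel argument [Mi, §7] equivariantly.

The pure subgroup acts freely on $\mathcal T$. The quotient is the smooth affine surface $M$ of ordered 5-tuples of distinct points of $\mathbb{CP}^1$ modulo Möbius maps. The cross-ratios embed $M$ as a closed subvariety of an affine space, and the symmetric group $\Sigma_5$ acts by permuting coordinates. The squared norm on $M$ is invariant, proper and strictly plurisubharmonic. Being real algebraic, it has finitely many critical values, so its critical set is compact.

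A $C^2$-small invariant perturbation near that set makes it a Morse function [Wa, §4]. This function has finitely many critical points. It is still strictly plurisubharmonic, so each has index at most 2. By equivariant Morse theory [Wa, §4], $M$ is $\Sigma_5$-homotopy equivalent to a finite $\Sigma_5$-CW complex of dimension at most 2. Pulling back the covering $\mathcal T\to M$ gives a cocompact $G$-complex of the same dimension that is $G$-homotopy equivalent to $\mathcal T$. By (F6) it is a model for $\underline EG$. ∎
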